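\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\preceq}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sy}{\mathsf s}
\newcommand{\col}{\mathsf c}
\newcommand{\row}{\mathsf r}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Fisher--Hartwig asymptotics for singularities with variable order}
\author{Claude}
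\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(x,z)$, $x\in[0,1]$, $|z|=1$, be a symbol with finitely many Fisher--Hartwig singularities $(1-z/z_r)^{\gamma_r(x)}(1-z_r/z)^{\delta_r(x)}$, whose complex exponents are smooth functions of $x$ with $\re(\gamma_r+\delta_r)>-1$. With no further restriction on the exponents, we obtain the asymptotics, including the constant term, of the variable-coefficient Toeplitz determinant $\det(a_{j-k}(j/N))_{j,k=0}^N$. The Fisher--Hartwig power of $N$ becomes
$$
\sum_r\Big(\gamma_r(0)\delta_r(0)+\int_0^1\gamma_r(x)\delta_r'(x)\,dx\Big),
$$
and so depends on the signed areas swept out by the exponents. The constant is an explicit expression times one universal factor for each singularity. For symbols independent of $x$ we recover the Basor--Tracy formula proved by Deift, Its and Krasovsky (2011), and for smooth symbols the formula of Ehrhardt and Shao (2001).
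\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Setting}
Let $z_r=e^{i\theta_r}$, $1\le r\le m$, be distinct points of the unit circle, and let
\begin{equation}\label{e:a}
a(x,z)=e^{V(x,z)}\prod_{r=1}^m(1-z/z_r)^{\gamma_r(x)}(1-z_r/z)^{\delta_r(x)},\qquad x\in[0,1],\ |z|=1,
\end{equation}
with principal branches. We assume that
\begin{equation}\label{e:hyp}
V,\gamma_r,\delta_r\ \hbox{are complex-valued and }C^\infty,\qquad \re(\gamma_r+\delta_r)>-1\ \hbox{ on }[0,1].
\end{equation}
The inequality says that $a(x,\cdot)$ is integrable. Let $a_n(x)$ be its Fourier coefficients. We study the determinant of
$$
T_N(a)=\big(a_{j-k}(j/N)\big)_{j,k=0}^N
$$
as $N\to\infty$. If $a$ does not depend on $x$, this is a Toeplitz matrix. If $a=|1-z|^{\alpha(x)}$ with $0<\alpha(x)<2$, it is the discrete fractional Laplacian of variable order $\alpha(j/N)$ with zero exterior condition. It then describes a lattice version of the stable-like process of Bass \cite{Bass}, killed outside an interval.

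\subsection{Background}
For symbols independent of $x$, Fisher and Hartwig \cite{FH} conjectured that the singularities contribute the factor $N^{\sum_r\gamma_r\delta_r}$ to the strong Szeg\H{o} formula. This was proved for various ranges of the exponents by Widom \cite{W1}, Basor \cite{Ba}, B\"ottcher and Silbermann \cite{BS} and Ehrhardt \cite{E}. A symbol has many representations \eqref{e:a}, and several may contribute at leading order. The formula for that case was conjectured by Basor and Tracy \cite{BT} and proved by Deift, Its and Krasovsky \cite{DIK}.

Matrices with slowly varying diagonals were introduced by Kac, Murdock and Szeg\H{o} \cite{KMS}. The strong Szeg\H{o} theorem was extended to them by Mejlbo and Schmidt \cite{MS}, who sample the symbol at the midpoint of $j$ and $k$, and by Ehrhardt and Shao \cite{ES}, whose sampling is the one used here. See \cite{BLM} for a survey and \cite{FM} for higher order terms. These strong limit theorems concern symbols without zeros, poles or jumps. Among singular cases, the closest result known to us is that of Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST} on the generalized sine kernel. This is a continuous analogue of \eqref{e:a} with two opposite jumps of analytically varying size, and with no zeros or poles.

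To our knowledge, the following questions have remained open, even for $a=|1-z|^{\alpha(x)}$.
\begin{itemize}
\item[(1)] Is there a Fisher--Hartwig formula when the order of a singularity changes from row to row? If so, what is the power of $N$?
\item[(2)] Does the constant still separate over the singularities?
\item[(3)] Which representations of the symbol contribute, given that the dominant representation of $a(x,\cdot)$ may change with $x$?
\end{itemize}

\subsection{Main results}
For smooth functions $u,v$ on $[0,1]$, put
$$
[u,v]=u(0)v(0)+\int_0^1u(x)v'(x)\,dx .
$$
Write $V=\sum_kV_k(x)z^k$ and $V_\pm=\sum_{\pm k\ge1}V_k(x)z^k$. To the data $\D=(V,\gamma,\delta)$ we attach
\begin{align*}
\Omega(\D)&=\sum_r[\gamma_r,\delta_r],\qquad\qquad F_N(\D)=N^{\Omega(\D)}\exp\Big(\sum_{j=0}^NV_0(j/N)\Big),\\
\Sigma(\D)&=\sum_{k\ge1}k[V_k,V_{-k}]-\sum_r\big([V_+(\cdot,z_r),\delta_r]+[\gamma_r,V_-(\cdot,z_r)]\big)-\sum_{r\ne s}[\gamma_r,\delta_s]\log(1-z_s/z_r).
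\end{align*}
For $n\in\Z^m$ with $\sum_rn_r=0$, the data $\D^n=(V+i\sum_rn_r\theta_r,\gamma+n,\delta-n)$ define the same symbol $a$. Let $\M$ be the finite set of those $n$ which minimize
$$
\sum_r(b_r+n_r)^2,\qquad\hbox{where}\quad b_r=\tfrac12\re\big(\gamma_r(0)-\delta_r(1)\big).
$$

\begin{theorem}\label{t1}
\begin{enumerate}
\item[(i)] {\bf (One singularity)} For all $\gamma,\delta\in C^\infty[0,1]$ with $\re(\gamma+\delta)>-1$, there is a finite limit
$$
\G(\gamma,\delta)=\lim_{N\to\infty}N^{-[\gamma,\delta]}\det T_N\big((1-z)^{\gamma(x)}(1-1/z)^{\delta(x)}\big).
$$
\item[(ii)] {\bf (General symbols)} Assume \eqref{e:hyp}, and put $\mathcal E(\D)=e^{\Sigma(\D)}\prod_r\G(\gamma_r,\delta_r)$. Then
\begin{equation}\label{e:main}
\det T_N(a)=\sum_{n\in\M}F_N(\D^n)\big(\mathcal E(\D^n)+o(1)\big).
\end{equation}
In particular, if $\max_{r,s}|b_r-b_s|<1$, then $\det T_N(a)=F_N(\D)(\mathcal E(\D)+o(1))$.
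\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
\begin{enumerate}
\item[(i)] {\bf (Generic non-vanishing)} The functional $\G$ is continuous in the $C^\infty$ topology and holomorphic along complex lines. For every admissible pair, $\G(\lambda\gamma,\lambda\delta)\neq0$ for all but finitely many $\lambda\in[0,1]$. Hence $\G\ne0$ on an open dense set.
\item[(ii)] {\bf (Positivity)} If $0<\gamma,\delta<1$ on $[0,1]$, then $\G(\gamma,\delta)>0$. In particular, for every smooth $\alpha:[0,1]\to(0,2)$ there is $c>0$ such that
$$
\det T_N\big(|1-z|^{\alpha(x)}\big)=(c+o(1))\,N^{(\alpha(0)^2+\alpha(1)^2)/8}.
$$
\end{enumerate}
\end{theorem}

\begin{remark}
(1) In the usual notation $\gamma_r=\alpha_r+\beta_r$, $\delta_r=\alpha_r-\beta_r$,
$$
[\gamma_r,\delta_r]=\frac{(\alpha_r^2-\beta_r^2)(0)+(\alpha_r^2-\beta_r^2)(1)}2+\int_0^1(\beta_r\alpha_r'-\alpha_r\beta_r')\,dx .
$$
The first term averages the classical powers at the two ends. The second is twice a signed area. It vanishes for pure jumps and for pure zeros or poles.

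(2) For constant exponents, $\G(\gamma,\delta)=G(1+\gamma)G(1+\delta)/G(1+\gamma+\delta)$, where $G$ is the Barnes function \cite{BS}. Thus, for data independent of $x$, \eqref{e:main} is the formula of \cite{E,DIK}. None of the cited determinant asymptotics is used in our proofs.

(3) We do not obtain a closed form for $\G$ at non-constant exponents. The word ``generic'' cannot be dropped, since $\G(-1,1)=0$. We do not treat moving points $z_r(x)$, or the midpoint sampling of \cite{KMS}.
\end{remark}

\subsection{Idea of the proofs: a triangular parametrix}
As in Levi's method, we invert the operator with frozen coefficients and then correct the error repeatedly. To keep track of the determinant, we use only triangular factors. Reducing a Toeplitz determinant to a Fredholm determinant by triangular factors is a classical device; see \cite{W2}, and \cite{FM} for a semiclassical version with regular symbols. Our symbol classes are modelled on the standard calculus of variable order; see e.g.\ \cite{KN}.

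There are two difficulties. First, the two ends of the interval require the Wiener--Hopf factors $a_\pm$ in opposite orders. We therefore write $a=a_+^{\chi}\,a_-\,a_+^{1-\chi}$, where $\chi(x)$ passes from $0$ to $1$. The whole power of $N$ then comes from one explicit trace. Second, near $z_r$ the factors have sizes $N^{\omega_r(x)}$ which depend on both $x$ and $r$, so no single diagonal normalization makes them bounded. We impose the symbol estimates near each $z_r$ in its own normalization.

Section \ref{s2} sets up this calculus, and Section \ref{s3} constructs the parametrix. Section \ref{s4} treats the remaining determinant, in which different singularities interact only through the two ends. The theorems are proved in Section \ref{s5}.

\medskip
\noindent{\bf Notation}\quad Put $h=1/N$, $x_j=jh$, $\T=\R/2\pi\Z$ and $z=e^{i\theta}$. A hat denotes Fourier coefficients in $\theta$. We write $f\p g$ if $f\le Cg$ with $C$ independent of $N$, which is always taken large. Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. On sequences indexed by $\Z$, the operators $\Pi_0$, $\Pi_1$ and $\Pi$ are the projections onto $\{j\ge0\}$, $\{j\le N\}$ and $\{0\le j\le N\}$. Determinants of compressions are taken on the range of $\Pi$.

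\section{Estimates for Symbols}\label{s2}

\subsection{Preliminary estimates}
A \emph{symbol} is a family, indexed by $N$, of smooth functions $p(x,\theta)=\sum_{|n|\le CN}\wh p(x,n)e^{in\theta}$ on $\R\times\T$ such that $|\partial_x^kp|\p N^M$ for all $k$, with $M$ independent of $k$. It defines the operator
$$
\Op(p)u(x)=\sum_n\wh p(x,n)\,u(x-hn),
$$
whose restriction to the lattice $h\Z$ has matrix $\Op(p)_{jk}=\wh p(x_j,j-k)$. These operators form an algebra. We call $\Op(p)$ lower (upper) triangular if $\wh p(x,n)=0$ for all $x$ and all $n<0$ (all $n>0$). Functions of $x$ are identified with multiplication operators.

Let
$$
\Lambda_r(\theta)=1+N|e^{i\theta}-z_r|,\qquad O_r=\T\setminus\{\theta_s:s\ne r\}.
$$
For a bounded real function $\rho(x)$ and an open set $O\subset\T$, let $S_r^\rho(O)$ consist of the families of smooth functions $p$ with the following two properties.
\begin{itemize}
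\item[(a)] For all $k,l\ge0$ and $\e>0$, we have $|\partial_x^k(h\partial_\theta)^lp|\p\Lambda_r^{\rho(x)-l+\e}$, uniformly for $x\in\R$ and $\theta$ in compact subsets of $O$.
\item[(b)] If $\theta_r\in O$, then $p^\infty(x,\xi)=\lim_Np(x,\theta_r+h\xi)$ exists for all $x,\xi\in\R$.
\end{itemize}
By (a), the convergence in (b) is locally uniform, with all derivatives. We call $p^\infty$ the \emph{limit at $r$}.

\begin{lemma}\label{l:comp}
\begin{itemize}
\item[(1)] If $p\in S_r^\rho(O)$ and $q\in S_r^{\rho'}(O)$ are symbols, then for each $L\ge0$ the symbol of $\Op(p)\Op(q)$ equals
$\sum_{l<L}\frac1{l!}(ih\partial_\theta)^lp\;\partial_x^lq$ modulo $S_r^{\rho+\rho'-L}(O)$.
\item[(2)] Let $c(x,y,\theta)$ be smooth. Suppose that, for some $M$ and all $k,l$, the function $\partial_{x,y}^k(h\partial_\theta)^lc$ is $O(N^M)$ everywhere and $O(\Lambda_r^{M-l})$ on compact subsets of $O_r$. Suppose also that $c(x,y,\theta_r+h\xi)$ converges, and that $\partial_y^lc|_{y=x}\in S_r^\rho(O_r)$ for all $l$. Then the symbol with coefficients $\zeta(hn)\wh c(x,x-hn,n)$ equals
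$\sum_{l<L}\frac1{l!}(ih\partial_\theta\partial_y)^lc|_{y=x}$ modulo $S_r^{\rho-L}(O_r)$.
\end{itemize}
In both cases the limit at $r$ depends only on the limits at $r$ of the given functions.
\end{lemma}

\begin{proof}
Fix $(x,\theta)$. Put $b(t,\theta')=\zeta(t/C)p(x,\theta')q(x-t,\theta)$ in case (1), and $b(t,\theta')=\zeta(t)c(x,x-t,\theta')$ in case (2). Write $b(t,\theta')=\int\wt b(\eta,\theta')e^{it\eta}d\eta$. The symbol in question is
\begin{equation}\label{e:osc}
\sum_n\wh b(hn,n)e^{in\theta}=\int_\R\wt b(\eta,\theta+h\eta)\,d\eta .
\end{equation}
Let $\theta$ range over a compact subset of the given open set, and put $\Lambda=\Lambda_r(\theta)$. There is $M'$ such that, for every $k$,
\begin{equation}\label{e:dom}
|\wt b(\eta,\theta+h\eta)|\p(\Lambda+|\eta|)^{M'}(1+|\eta|)^{-k}.
\end{equation}
Indeed, for small $h|\eta|$ we use the local estimates and $\Lambda_r(\theta+h\eta)\le\Lambda+|\eta|$. Otherwise $N\p|\eta|$, and we use the global bound.

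Choose $\e_0$ so small that, for $|\eta|\le\e_0\Lambda$, the point $\theta+h\eta$ stays in a compact subset of the open set and $\Lambda_r(\theta+h\eta)\ge\Lambda/2$. On this range apply Taylor's formula of order $L'$ in the second argument of $\wt b$. The remainder contributes $O(\Lambda^{M'-L'})$. The range $|\eta|>\e_0\Lambda$ contributes $O(\Lambda^{-\infty})$, both to \eqref{e:osc} and to the Taylor terms. Since $\int\eta^l\wt b\,d\eta=(-i\partial_t)^lb|_{t=0}$, the Taylor terms are the stated ones.

The same argument applies to all derivatives $\partial_x^k(h\partial_\theta)^l$ of \eqref{e:osc}, with the same $M'$. Taking $L'$ large compared with $L+l$ gives (a). Property (b) and the last assertion follow from \eqref{e:dom} by dominated convergence.
\end{proof}

A \emph{weight} is a vector $\omega=(\omega_r)_{r\le m}$ of complex functions on $\R$, bounded with all derivatives. Given two weights $\omega',\omega$ and an operator $B$, let $\sy_r(B)$ be the symbol of $N^{\omega'_r}BN^{-\omega_r}$. For an integer $l\ge0$, define
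$$
B\in\Psi^{-l}(\omega',\omega)\quad\Longleftrightarrow\quad \sy_r(B)\in S_r^{\rho_r-l}(O_r)\ \hbox{ for all }r,\qquad\hbox{where }\rho_r=\re(\omega_r'-\omega_r).
$$
The weights in $\sy_r$ will be clear from the class. The \emph{limit of $B$ at $r$} is $\sy_r(B)^\infty$. By Lemma \ref{l:comp},
$$
\Psi^{-l}(\omega'',\omega')\,\Psi^{-l'}(\omega',\omega)\subset\Psi^{-l-l'}(\omega'',\omega).
$$
Fix $\phi_r\in C_c^\infty(O_r)$ with $\sum_r\phi_r=1$. Then $\phi_r=1$ near $\theta_r$.

\begin{lemma}\label{l:dec}
\begin{itemize}
\item[(1)] Every $B\in\Psi^{-l}(\omega',\omega)$ can be written as
$B=\sum_rN^{-\omega'_r}\Op(p_r)N^{\omega_r}$, where
$$
p_r\in S_r^{\rho_r-l}(\T),\qquad p_r-\phi_r\sy_r(B)\in S_r^{\rho_r-l-1}(\T),\qquad p_r^\infty=\sy_r(B)^\infty .
$$
If $B$ is upper triangular, then $\wh p_r(x,n)=O(N^{-\infty})$ for $n\ge\sqrt N$.
\item[(2)] Let $p\in S_r^{-l}(\T)$ be a symbol, $l\ge1$, and let $\omega$ be any weight. Then $B=N^{-\omega_r}\Op(p)N^{\omega_r}$ belongs to $\Psi^{-l}(\omega,\omega)$, and $\sy_s(B)-p\in S_s^{-l-1}(O_s)$ for every $s$. Its limit at each $s\ne r$ is zero.
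\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\Phi_r$ have coefficients $\zeta(hn)\wh\phi_r(n)$, so that $\sum_r\Phi_r=I$. The symbol $q_r$ of $N^{\omega_r}\Phi_rN^{-\omega_r}$ has coefficients $\zeta(hn)\wh\phi_r(n)N^{\omega_r(x)-\omega_r(x-hn)}$. Those with $|n|>\sqrt N$ are $O(N^{-\infty})$. Expanding the others in powers of $hn$ gives the asymptotic expansion
$$
q_r\sim\phi_r+\sum_{k\ge1}h^k\pi_k(x,\log N)\,\partial_\theta^k\phi_r,
$$
with all derivatives, where $\pi_k$ is a polynomial in $\log N$. So $q_r-\phi_r\in S_r^{-1}(\T)$, $q_r^\infty=1$, and $q_r=O(N^{-\infty})$ off the support of $\phi_r$.

Let $p_r=\sy_r(B\Phi_r)$. Lemma \ref{l:comp} gives the required estimates on $O_r$. Off the support of $\phi_r$ we have
$p_r=\sum_n\wh{\sy_r(B)}(x,n)e^{in\theta}q_r(x-hn,\theta)=O(N^{-\infty})$,
so they hold on $\T$. The last assertion follows from the rapid decay of $\wh\phi_r$.

(2) Let $s\ne r$. On compact subsets of $O_s$, the function $\Lambda_r$ is comparable to $N$. Hence $N^{\pm(\omega_s-\omega_r)}\in S_r^{\pm\re(\omega_s-\omega_r)}(O_s)$, and Lemma \ref{l:comp} gives $\sy_s(B)-p\in S_r^{-l-1}(O_s)$. As $\Lambda_s\p N$, for $k\ge1$ every element of $S_r^{-k}(O_s)$ lies in $S_s^{-k}(O_s)$ and has limit zero at $s$.
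\end{proof}

\subsection{Triangular splitting}

\begin{lemma}\label{l:split}
Let $p\in S_r^{-l}(\T)$ be a symbol, where $l\ge1$ is an integer. Then $p=p^++p^-+p^0$ with symbols $p^\pm\in S_r^{-l}(\T)$ and $p^0\in S_r^{-l-1}(\T)$, where $\Op(p^+)$ is strictly lower triangular and $\Op(p^-)$ is upper triangular. The coefficient $\wh{p^-}(x,0)$ equals $\wh p(x,0)$ if $l=1$, and vanishes if $l\ge2$. The limits of $p^\pm$ at $r$ depend only on $p^\infty$.
\end{lemma}

\begin{proof}
We may assume $\theta_r=0$. The construction commutes with $\partial_x$, so we suppress $x$. Put $k(n)=N\wh p(n)$ and $\nabla k(n)=N(k(n+1)-k(n))$. Then
$$
\nabla^jk(n)=\frac1{2\pi}\int_{|\xi|\le\pi N}p(h\xi)\big(N(e^{-ih\xi}-1)\big)^je^{-ihn\xi}\,d\xi .
$$
Insert a smooth periodic partition of unity into regions where $\Lambda_r$ is comparable to a dyadic number $\lambda\in[1,CN]$. After integration by parts, the piece $\lambda$ is $O(\lambda^{1+j-l+\e}(1+\lambda|hn|)^{-L})$ for every $L$. Summing over $\lambda$, we get for $j\ge l-1$ and $0<\e<1$
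\begin{equation}\label{e:ker}
|\nabla^jk(n)|\p(h+|hn|)^{l-1-j-\e}.
\end{equation}
The same bounds show that $\nabla^jk(0)$ is bounded and converges for $j\le l-2$, and that $k(n)$ converges when $hn\to t\ne0$. The limits are determined by $p^\infty$.

Suppose $k$ vanishes for $|hn|>C$, and put
$$
k^0(n)=\zeta(hn/C)\sum_{0\le j\le l-2}\nabla^jk(0)\,h^j\binom nj,\qquad k^+=1_{\{n>0\}}(k-k^0),\qquad k^-=1_{\{n\le0\}}(k-k^0).
$$
Since $\nabla^j(k-k^0)(0)=0$ for $j\le l-2$, summation from $0$ shows that $k-k^0$ satisfies \eqref{e:ker} for all $j\ge0$. So do $k^\pm$: for $|n|\le j$ we use the case $j=0$.

Let $p^\pm,p^0$ have coefficients $hk^\pm,hk^0$. All differences $\nabla^jk^0$ are bounded, so summation by parts shows that $p^0$ and its derivatives $(h\partial_\theta)^jp^0$ are $O(\Lambda_r^{-\infty})$. Split $k^\pm$ smoothly into dyadic pieces on which $h+|hn|$ is comparable to $\tau\in[h,C']$. By summation by parts, the piece $\tau$ contributes $O(\tau^{l+j-\e}(1+\tau\Lambda_r)^{-L})$ to $(h\partial_\theta)^jp^\pm$. The sum over $\tau$ is $O(\Lambda_r^{-l-j+\e})$, which is (a). Dominated convergence gives (b). The claims on the diagonal are immediate.
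\end{proof}

\section{Estimates for the Parametrix}\label{s3}

\subsection{The frozen factors}
Extend $V,\gamma_r,\delta_r$ to $x\in\R$, bounded with all derivatives and with $\inf\re(\gamma_r+\delta_r)>-1$. Fix smooth functions $\chi,\psi_0,\psi_1$ such that
\begin{itemize}
\item $\chi=0$ for $x\le1/3$, and $\chi=1$ for $x\ge2/3$;
\item $\psi_0=0$ for $x\le0$, and $\psi_0=1$ for $x\ge1/4$;
\item $\psi_1(x)=\psi_0(1-x)$.
\end{itemize}
We use the weights $0$ and
$$
\sigma=\gamma+\delta,\qquad\mu=(1-\chi)\gamma,\qquad\nu=\mu+\delta .
$$
Note that $\mu(0)=\gamma(0)$ and $\nu(1)=\delta(1)$.

Choose any decomposition $V_0=v_++v_-$ into functions of $x$ that are bounded with all derivatives. Put $L_r^\pm(\theta)=\log(1-e^{-h\pm i(\theta-\theta_r)})$ and
$$
f_+=v_++V_++\sum_r\gamma_rL_r^+,\qquad f_-=v_-+V_-+\sum_r\delta_rL_r^- .
$$
Let $c_r^+(x)$ and $c_r^-(x)$ be the limits of $f_+-\gamma_rL_r^+$ and $f_--\delta_rL_r^-$ at $\theta=\theta_r$. We say that a quantity is \emph{local at $r$} if it is determined by the four functions $\gamma_r,\delta_r,c_r^\pm$, once the auxiliary integers and the cut-offs in $x$ and $hn$ are fixed. The ranges $|n|\le CN$ of the operators below do not depend on the data, so the same cut-offs serve for all data.

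The number $Ne^{L_r^\pm}$ has positive real part and modulus comparable to $\Lambda_r$. Moreover,
\begin{equation}\label{e:L}
|(h\partial_\theta)^lL_r^\pm|\p\Lambda_r^{-l}\quad(l\ge1),\qquad (L_r^\pm+\log N)^\infty=\log(1\mp i\xi).
\end{equation}
Let $\wt L_r^\pm$ be $L_r^\pm$ plus a fixed polynomial in $e^{\pm i\theta}$. We choose the polynomial to vanish at $\theta_r$, and so that $\wt L_r^\pm(\theta_s)\to0$ for $s\neq r$.

Suppose that $g-\sum_r(\omega_r'-\omega_r)L_r^\pm$ is a fixed smooth function, bounded with all derivatives, whose Fourier spectrum lies in $\{\pm n\ge0\}$. Put $w=\sum_r\omega_r\wt L_r^\pm$. Let $\mathcal T(g)$ be the operator of Lemma \ref{l:comp}(2) with
$$
c(x,y,\theta)=\exp\big(g(x,\theta)+w(x,\theta)-w(y,\theta)\big).
$$
It is lower or upper triangular according to the sign, with diagonal $e^{\wh g(x,0)}$. Passing to $\sy_r$ replaces $g$ and $w$ by
$$
g^{(r)}=g+(\omega_r'-\omega_r)\log N,\qquad w^{(r)}=w+\omega_r\log N .
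$$
By \eqref{e:L}, both lie in $S_r^0(O_r)$, and $e^{g^{(r)}}\in S_r^{\rho_r}(O_r)$. The limit of $w^{(r)}$ at $r$ is $\omega_r\log(1\mp i\xi)$. Lemma \ref{l:comp}(2) shows that $\mathcal T(g)\in\Psi^0(\omega',\omega)$ and
\begin{equation}\label{e:Tg}
\sy_r(\mathcal T(g))=e^{g^{(r)}}\big(1-ih\,\partial_\theta g\,\partial_xw^{(r)}-ih\,\partial_\theta\partial_xw\big)\mod S_r^{\rho_r-2}(O_r).
\end{equation}

Let $A$ have coefficients $\zeta(hn)a_n(x)$, so that $\Pi A\Pi=T_N(a)$.

\begin{lemma}\label{l:A}
We have $A\in\Psi^0(\sigma,0)$, and
$$
\sy_r(A)=N^{\sigma_r}e^{f_++f_-}\Big(1-ih\,\partial_\theta\sum_s(\gamma_sL_s^+-\delta_sL_s^-)\Big)\mod S_r^{\re\sigma_r-2}(O_r).
$$
The limit of $A$ at $r$ is local at $r$.
\end{lemma}

\begin{proof}
By \eqref{e:osc}, $\sy_r(A)=\int N^{\sigma_r}a(x,e^{i(\theta+h\eta)})\wt\zeta(\eta)\,d\eta$, where $\wt\zeta$ is a Schwartz function. Put $\zeta_s(\theta)=\zeta(N(\theta-\theta_s))$ near $\theta_s$, and $\zeta_s=0$ elsewhere.

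Since $\inf\re\sigma_r>-1$, the function $N^{\sigma_r}a\zeta_r$ and its $x$-derivatives are bounded and convergent in $L^1(d\xi)$, where $\xi=N(\theta-\theta_r)$. So its contribution lies in $S_r^{-L}(O_r)$ for every $L$. For $s\ne r$, the contribution of $a\zeta_s$ is $O(N^{-\infty})$ on compact subsets of $O_r$. By Lemma \ref{l:comp}(2), the remaining part $N^{\sigma_r}a(1-\sum_s\zeta_s)$ is reproduced modulo $S_r^{-L}(O_r)$. On its support we use
$$
\frac{1-e^{\pm i(\theta-\theta_s)}}{1-e^{-h\pm i(\theta-\theta_s)}}=1\mp i(e^h-1)\partial_\theta L_s^\pm
$$
and expand the powers $\gamma_s,\delta_s$ of this ratio to first order. This gives the formula. Finally, $N^{\sigma_r}a$ tends to $e^{c_r^++c_r^-}(-i\xi)^{\gamma_r}(i\xi)^{\delta_r}$, which is local at $r$.
\end{proof}

\subsection{The trace of the first error}
Define
\begin{align*}
U&=\mathcal T(-f_-)\in\Psi^0(\mu,\nu),\\
P&=1-\psi_0+\mathcal T(-\chi f_+)\,\psi_0\in\Psi^0(\nu,\sigma),\\
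Q&=1-\psi_1+\psi_1\,\mathcal T(-(1-\chi)f_+)\in\Psi^0(0,\mu).
\end{align*}
Here we used that $\nu=\sigma$ near the support of $1-\psi_0$, and $\mu=0$ near the support of $1-\psi_1$. By construction,
\begin{equation}\label{e:tri}
U\hbox{ is upper triangular},\quad P,Q\hbox{ are lower triangular},\quad\Pi P=\Pi P\Pi,\quad Q\Pi=\Pi Q\Pi .
\end{equation}
The product of the three diagonals is $e^{-V_0}$.

\begin{proposition}\label{p:trace}
The operator $E_1=UPAQ-I$ belongs to $\Psi^{-1}(\mu,\mu)$. Its diagonal entries are $O(h\log N)$, and
\begin{equation}\label{e:trace}
\sum_{j=0}^N(E_1)_{jj}=\Omega(\D)\log N+\Sigma(\D)+\sum_r\tau_r+o(1),
\end{equation}
where the number $\tau_r$ is local at $r$.
\end{proposition}

\begin{proof}
Number the factors $U,P,A,Q$ by $k=1,\dots,4$, and put
$$
g_1=-f_-,\qquad g_2=-\chi f_+,\qquad g_3=f_++f_-,\qquad g_4=-(1-\chi)f_+ .
$$
Let $w_k$ be the corresponding functions $w$, with $w_3=0$. By \eqref{e:Tg} and Lemma \ref{l:A}, the symbol $\sy_r$ of the $k$-th factor is, up to two orders lower,
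$$
e^{g_k^{(r)}}\big(1-ih\,\partial_\theta g_k\,\partial_xw_k^{(r)}+\varrho_k\big).
$$
Here $\varrho_k\in S_r^{-1}(O_r)$ does not depend on $r$ and has mean zero in $\theta$. The cut-offs $\psi_0,\psi_1$ only multiply the last term of \eqref{e:Tg}, because $g_k^{(r)}$ vanishes near the set where the relevant cut-off differs from $1$.

Since $\sum_kg_k^{(r)}=0$, Lemma \ref{l:comp} gives $\sy_r(E_1)=e$ modulo $S_r^{-2}(O_r)$, where
$$
e=\sum_k\varrho_k+ih\sum_k\partial_\theta g_k\;\partial_x\Big(\sum_{l>k}g_l^{(r)}-w_k^{(r)}\Big)\in S_r^{-1}(O_r).
$$
Removing the superscripts $(r)$ changes each bracket by the same function $\mu_r\log N$. As $\sum_k\partial_\theta g_k=0$, we may remove them. Thus $e$ does not depend on $r$.

For $u$ with spectrum in $\{n\ge0\}$ and $v$ with spectrum in $\{n\le0\}$, put $\langle u,v\rangle=\sum_{k\ge1}k\,\wh u(k)\wh v(-k)$. The means of $iv\,\partial_\theta u$ and $iu\,\partial_\theta v$ are $-\langle u,v\rangle$ and $\langle u,v\rangle$. If both spectra lie on the same side, the means vanish. Therefore
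$$
N\,\wh e(x,0)=\chi\langle f_+,\partial_xf_-\rangle-\langle\partial_x((1-\chi)f_+),f_-\rangle .
$$
This function and its $x$-derivative are $O(\log N)$. Passing from the sum to an integral and integrating the second term by parts, we obtain
$$
\sum_{j=0}^N\wh e(x_j,0)=\sum_{k\ge1}k\,\big[\wh f_+(\cdot,k),\wh f_-(\cdot,-k)\big]+o(1).
$$
For $k\ge1$ we have
$$
\wh f_+(k)=V_k-\sum_r\frac{\gamma_re^{-hk}z_r^{-k}}k,\qquad\wh f_-(-k)=V_{-k}-\sum_s\frac{\delta_se^{-hk}z_s^{k}}k .
$$
So the last series equals $\Omega(\D)\log(N/2)+\Sigma(\D)+o(1)$.

Finally, apply Lemma \ref{l:dec}(1) to $E_1$. Its diagonal is $\sum_r\wh p_r(x,0)$, and $p_r-\phi_re\in S_r^{-2}(\T)$. Hence the diagonal is $\wh e(x,0)+O(h)$. More precisely, uniformly for $x\in[0,1]$ it equals
$$
\wh e(x,0)+\frac h{2\pi}\sum_r\int_\R(\sy_r(E_1)-e)^\infty(x,\xi)\,d\xi+o(h).
$$
The $r$-th integral is local at $r$, and \eqref{e:trace} follows.
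\end{proof}

\subsection{Iteration}

\begin{proposition}\label{p:iter}
For every $J\ge2$, the operators $U,P,Q$ can be modified within their classes so that \eqref{e:tri} still holds, $UPAQ-I\in\Psi^{-J}(\mu,\mu)$, and their limits at $r$ are local at $r$. Moreover, with $B=PAQ$,
\begin{equation}\label{e:red}
\det T_N(a)=F_N(\D)\exp\Big(\Sigma(\D)+\sum_r\tau_r+o(1)\Big)\det(\Pi U\Pi B\Pi).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $E=UPAQ-I\in\Psi^{-l}(\mu,\mu)$ with $l\ge1$. Decompose $E$ by Lemma \ref{l:dec}(1), split each $p_r$ by Lemma \ref{l:split}, and put
$$
E_\omega^\pm=\sum_rN^{-\omega_r}\Op(p_r^\pm)N^{\omega_r}.
$$
By Lemma \ref{l:dec}(2), $E_\omega^\pm\in\Psi^{-l}(\omega,\omega)$, and its symbols $\sy_s$ do not depend on $\omega$ modulo $S_s^{-l-1}(O_s)$. The same lemma gives $E-E_\mu^+-E_\mu^-\in\Psi^{-l-1}(\mu,\mu)$.

Replace $U,P,Q$ by
$$
(I-E_\mu^-)U,\qquad(I-E_\nu^+\chi)P,\qquad Q\big(I-(1-\chi)E_\mu^+\big).
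$$
This preserves \eqref{e:tri} and locality. Since $\sy_s(U)\sy_s(PAQ)=1$ modulo $S_s^{-1}(O_s)$, we have $UE_\nu^+\chi PAQ=\chi E_\mu^+$ modulo $\Psi^{-l-1}(\mu,\mu)$. Modulo this class, the new error is therefore
$$
E-E_\mu^--\chi E_\mu^+-(1-\chi)E_\mu^+\equiv0 .
$$
This proves the first assertion by induction.

The only change to a diagonal occurs at the step $l=1$, where $U_{jj}$ is multiplied by $1-(E_1)_{jj}$. By \eqref{e:tri}, $\Pi B\Pi=(\Pi P\Pi)T_N(a)(\Pi Q\Pi)$. Hence
$$
\det(\Pi U\Pi B\Pi)=\det T_N(a)\prod_{j=0}^Ne^{-V_0(x_j)}\big(1-(E_1)_{jj}\big),
$$
and \eqref{e:red} follows from Proposition \ref{p:trace}.
\end{proof}

\section{Estimates for $\det(\Pi U\Pi B\Pi)$}\label{s4}

In this section we assume that $0\in\M$. Then $|b_r-b_s|\le1$ for all $r,s$, since otherwise moving one unit from a largest $b_r$ to a smallest would lower $\sum_rb_r^2$. Let $c=(\max_r b_r+\min_r b_r)/2$ and $I_\pm=\{r:b_r=c\pm1/2\}$. These sets may be empty. For $\sum_rn_r=0$,
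$$
\sum_r(b_r+n_r)^2-\sum_rb_r^2=\sum_rn_r\big(n_r+2(b_r-c)\big),
$$
and each term on the right is non-negative. As in \cite{DIK}, it follows that
\begin{equation}\label{e:M}
\M=\Big\{n:\ \sum_rn_r=0,\ \ n_r\in\{0,\mp1\}\hbox{ for }r\in I_\pm,\ \ n_r=0\hbox{ otherwise}\Big\}.
\end{equation}
Put
$$
\kappa_r=\gamma_r(0)-b_r,\qquad Y_r(N)=z_r^{N+1}N^{i\im(\delta_r(1)-\gamma_r(0))}.
$$
Fix an integer $W$ larger than all $\sup_\R(|\gamma_r|+|\delta_r|)$, and let $d=10W+10$. The integer $J$ will be large in terms of $W$.

\subsection{Boundary sums}
For a function $f$ on $\R$, define a column vector and a row vector by
$$
\col_r^\omega(f)_j=z_r^{-j}N^{\kappa_r-\omega_r(x_j)}f(x_j),\qquad\row_r^\omega(f)_j=h\,z_r^{j}N^{\omega_r(x_j)-\kappa_r}f(x_j).
$$
Define linear forms $\ell^0_{sr}$ and $\ell^1_{sr}$ by
$$
\row_s^\mu(g)\,\Pi_0\,\col_r^\mu(f)=\ell^0_{sr}(gf),\qquad\row_s^\nu(g)\,\Pi_1\,\col_r^\nu(f)=\ell^1_{sr}(gf).
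$$
In the next two lemmas, functions are supported in a fixed compact interval.

\begin{lemma}\label{l:sum}
Up to errors $o(1)\|\varphi\|_{C^d}$, we have $\ell^0_{rr}(\varphi)=\int_0^\infty\varphi$, $\ell^1_{rr}(\varphi)=\int_{-\infty}^1\varphi$ and, for $s\ne r$,
$$
\ell^0_{sr}(\varphi)=1_{\{s\in I_+,\,r\in I_-\}}\frac{\varphi(0)}{1-z_s/z_r},\qquad
\ell^1_{sr}(\varphi)=-1_{\{s\in I_-,\,r\in I_+\}}\frac{Y_s(N)}{Y_r(N)}\,\frac{\varphi(1)}{1-z_s/z_r}.
$$
\end{lemma}

\begin{proof}
For $s=r$ these are Riemann sums. For $s\ne r$, put $q=z_s/z_r$ and sum by parts $d$ times:
$$
\sum_{j\ge0}q^ju_j=\sum_{k<d}\frac{q^k\Delta^ku_0}{(1-q)^{k+1}}+\frac{q^d}{(1-q)^d}\sum_{j\ge0}q^j\Delta^du_j,
$$
where $\Delta$ is the forward difference. Take $u_j=hN^{(\mu_s-\mu_r)(x_j)+\kappa_r-\kappa_s}\varphi(x_j)$. The last sum is $O(N^{6W}(h\log N)^d)\|\varphi\|_{C^d}$. Since $\mu_r(0)-\kappa_r=b_r$, we have $u_0=N^{b_s-b_r-1}\varphi(0)$, and the terms with $k\ge1$ are $O(h\log N)\|\varphi\|_{C^d}$. This gives $\ell^0_{sr}$. For $\ell^1_{sr}$, sum by parts from $j=N$ and use $z_r^{N+1}N^{\nu_r(1)-\kappa_r}=N^{-b_r}Y_r(N)$.
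\end{proof}

\begin{lemma}\label{l:act}
Let $X\in\Psi^0(\mu,\nu)$ and $f\in C^{2d}$. Then
$$
X\col_r^\nu(f)=\col_r^\mu(f^\flat),\qquad\row_r^\mu(f)X=\row_r^\nu(f^\sharp),
$$
where $f^\flat,f^\sharp$ depend linearly on $f$, are supported in a fixed compact interval, and have $C^d$ norms $\p\|f\|_{C^{2d}}$. They converge in $C^d$, and their limits depend only on $f$ and the limit of $X$ at $r$.
\end{lemma}

\begin{proof}
Let $p=\sy_r(X)$. Lemma \ref{l:dec}(1) gives $|\partial_x^kp|\p N^{6W+2}$ on all of $\T$. Together with the estimates near $\theta_r$, this yields
\begin{equation}\label{e:poly}
|\partial_x^kp(x,\theta_r+h\xi)|\p(1+|\xi|)^{6W+2},\qquad\xi\in\R .
\end{equation}
Note that the exponent depends only on $W$. Write $f(x)=\int\wt f(\xi)e^{-ix\xi}d\xi$ and $f(x)p(x,\theta)=\int\wt q(\xi,\theta)e^{ix\xi}d\xi$. The identities hold with
\begin{align*}
f^\flat(x)&=\sum_nz_r^n\,\wh p(x,n)f(x-hn)=\int p(x,\theta_r+h\xi)\wt f(\xi)e^{-ix\xi}\,d\xi,\\
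f^\sharp(x)&=\sum_nz_r^n\,\wh p(x+hn,n)f(x+hn)=\int\wt q(\xi,\theta_r+h\xi)e^{ix\xi}\,d\xi .
\end{align*}
The sums show the claim on supports. By \eqref{e:poly}, the integrands and their first $d$ derivatives in $x$ are $O((1+|\xi|)^{6W+2-d})\|f\|_{C^{2d}}$. Dominated convergence completes the proof.
\end{proof}

\subsection{Reduction to a Fredholm determinant}
Take $U,P,Q,B$ from Proposition \ref{p:iter}. Let $\wt U_0=\mathcal T(f_-)\in\Psi^0(\nu,\mu)$, and put
\begin{equation}\label{e:par}
\wt U=\wt U_0\sum_{k<J}(I-U\wt U_0)^k .
\end{equation}
This operator is upper triangular, and both $U\wt U-I=-(I-U\wt U_0)^J$ and $\wt UU-I=-(I-\wt U_0U)^J$ have order $-J$. So
$$
R=U\wt U-I\in\Psi^{-J}(\mu,\mu),\qquad R'=B-\wt U=\wt U(UB-I)-(\wt UU-I)B\in\Psi^{-J}(\nu,\mu).
$$
Compression by $\Pi$ is multiplicative on upper triangular matrices. Hence
\begin{equation}\label{e:IK}
\Pi U\Pi B\Pi=\Pi+\Pi R\Pi+\Pi U\Pi R'\Pi .
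\end{equation}
Also $\Pi U\Pi=\Pi_0U\Pi_1$, so that
\begin{equation}\label{e:U}
\Pi U\Pi=\psi_0U\Pi_1+\Pi_0(1-\psi_0)U\psi_1+\Pi_0R''\Pi_1,\qquad R''=(1-\psi_0)U(1-\psi_1).
\end{equation}
The supports of $1-\psi_0$ and $1-\psi_1$ are disjoint, so $R''\in\Psi^{-J}(\mu,\nu)$ by Lemma \ref{l:comp}.

By Lemma \ref{l:dec}(1), an operator in $\Psi^{-J}(\omega',\omega)$ has $(j,k)$ entry
\begin{equation}\label{e:K}
h\sum_rz_r^{k-j}N^{\omega_r(x_k)-\omega'_r(x_j)}K_r(x_j,x_k),\qquad
K_r(x,y)=\frac1{2\pi}\int_{|\xi|\le\pi N}p_r(x,\theta_r+h\xi)e^{-i(x-y)\xi}d\xi .
\end{equation}
For our weights, $K_r$ is bounded in $C^{J'}(\R^2)$, where $J'=J-2W-2$, and converges locally in $C^{J'}$. Let $K_r,K_r',K_r''$ be these kernels for $R,R',R''$. Their limits are local at $r$.

Since $R$ is upper triangular, Lemma \ref{l:dec}(1) gives $K_r(x,x-hn)=O(N^{-\infty})$ for integers $n\ge\sqrt N$. Given $y\le x$, interpolate $K_r(x,\cdot)$ by a polynomial at $J'$ such points, chosen within $O(N^{-1/2})$ of $y$ and at least $N^{-1/2}$ apart. The interpolation error estimate gives
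\begin{equation}\label{e:flat}
|\partial_y^kK_r(x,y)|\p N^{-(J'-k)/2},\qquad y\le x,\ k<J'.
\end{equation}

\begin{proposition}\label{p:fred}
There is a Laurent polynomial $\mathcal P(Y)=\sum_{n\in\M}\mathcal P_nY^n$ such that
\begin{equation}\label{e:P}
\det T_N(a)=F_N(\D)\big(\mathcal P(Y(N))+o(1)\big).
\end{equation}
Its constant term is $\mathcal P_0=e^{\Sigma(\D)}\prod_rH_r$, where $H_r$ is local at $r$.
\end{proposition}

\begin{proof}
(i) \emph{Passage to a fixed space.} Let $\mathcal H_k$ be the Sobolev space $H^k(0,1)^m$, and put $k_0=2d+2$. We extend elements of $\mathcal H_{k_0-1}$ by a fixed bounded operator to $C^{2d}$ functions supported in $[-1,2]$. For $g\in\mathcal H_{k_0}$ and a row vector $v=v\Pi$, put
$$
\mathcal Ag=\sum_s\row_s^\mu(g_s)\Pi,\qquad
(\mathcal Bv)_r(y)=v\,\col_r^\mu(K_r(\cdot,y))+v\,\Pi U\Pi\,\col_r^\nu(f_{r,y}),
$$
where $f_{r,y}=\zeta K_r'(\cdot,y)$. By \eqref{e:IK} and \eqref{e:K}, $v\,\Pi U\Pi B\Pi=v+\mathcal A\mathcal Bv$. Therefore
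$$
\det(\Pi U\Pi B\Pi)=\det(I+\K_N),\qquad\K_N=\mathcal B\mathcal A\ \hbox{ on }\mathcal H_{k_0}.
$$

(ii) \emph{Convergence.} In the first term of $\mathcal B\mathcal A$ we may replace $\Pi$ by $\Pi_0$. By \eqref{e:flat}, for $J$ large the error is $o(1)\|g\|_\infty$ in $C^{k_0+3}[0,1]$. In the second term we use \eqref{e:U} and Lemma \ref{l:act}. Up to that error,
\begin{equation}\label{e:block}
\begin{split}
(\K_Ng)_r(y)=\sum_s\Big\{&\ell^0_{sr}\big(g_sK_r(\cdot,y)\big)+\ell^1_{sr}\big(g_s^\sharp f_{r,y}\big)+\ell^0_{sr}\big(g_sf_{r,y}^\flat\big)\\
&+\sum_t(\ell^0_{st}\otimes\ell^1_{tr})\big(g_s(x)K_t''(x,x')f_{r,y}(x')\big)\Big\}.
\end{split}
\end{equation}
Here $\sharp$ refers to $X=\psi_0U$, and $\flat$ to $X=(1-\psi_0)U\psi_1$.

For $Y\in(\mathbb C\setminus\{0\})^m$, define $\K(Y)$ by the right side of \eqref{e:block}, with all functions replaced by their limits, and with $\ell^0,\ell^1$ replaced by the expressions of Lemma \ref{l:sum}, reading $Y$ for $Y(N)$. By Lemmas \ref{l:sum} and \ref{l:act}, for $J$ large the operators $\K_N$ and $\K(Y(N))$ are uniformly bounded from $\mathcal H_{k_0-1}$ to $\mathcal H_{k_0+3}$. Their difference, applied to a fixed $g$, tends to zero at each $y$.

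The embeddings $\mathcal H_{k+1}\subset\mathcal H_k$ are compact, so the difference tends to zero in norm from $\mathcal H_{k_0}$ to $\mathcal H_{k_0+2}$. The embedding $\mathcal H_{k_0+2}\subset\mathcal H_{k_0}$ is trace class. Hence
$$
\det(I+\K_N)=\det\big(I+\K(Y(N))\big)+o(1).
$$
With \eqref{e:red}, this gives \eqref{e:P} for $\mathcal P(Y)=e^{\Sigma(\D)+\sum_r\tau_r}\det(I+\K(Y))$.

(iii) \emph{Dependence on $Y$.} The variable $Y$ enters only through $\ell^1_{tr}$ with $t\in I_-$ and $r\in I_+$. Thus
$$
\K(Y)g=\K_0g+\sum_{t\in I_-,\,r\in I_+}\frac{Y_t/Y_r}{1-z_t/z_r}\,\lambda_t(g)\,e_r,
$$
where $\K_0$ does not depend on $Y$. The vector $e_r$ has $r$-th component $\lim K_r'(1,\cdot)$ and all other components zero, and
$$
\lambda_t(g)=-\lim_N\Big(g_t^\sharp(1)+\sum_s\ell^0_{st}\big(g_sK_t''(\cdot,1)\big)\Big).
$$
The coefficient of each $Y_t$, $t\in I_-$, has rank at most one, and so does that of each $Y_r^{-1}$, $r\in I_+$. Hence $\mathcal P$ is affine in each of these variables. It is also invariant under a common scaling of all the $Y_r$. By \eqref{e:M}, only the monomials $Y^n$ with $n\in\M$ can occur.

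Setting $Y_t=0$ for $t\in I_-$, we see that the constant term of $\det(I+\K(Y))$ is $\det(I+\K_0)$. The only off-diagonal blocks of $\K_0$ map components in $I_+$ to components in $I_-$. So $\det(I+\K_0)=\prod_r\det(I+\K_0^{rr})$. The diagonal block $\K_0^{rr}$ consists of the terms of \eqref{e:block} with $s=t=r$, and is local at $r$. We take $H_r=e^{\tau_r}\det(I+\K_0^{rr})$.
\end{proof}

\section{Identification and Non-vanishing of the Constants}\label{s5}

\subsection{Separation of the singularities}

\begin{proof}[Proof of Theorem $\ref{t1}$]
(i) For $m=1$ we have $\M=\{0\}$, and Proposition \ref{p:fred} gives the existence of $\G$.

(ii) The family $\{\D^n:n\in\M\}$ is the same for all the representations $\D^n$, so we may assume $0\in\M$.

We first identify $\mathcal P_0$. Fix $r$, and apply Proposition \ref{p:fred} to the symbol with one singularity
$$
e^{c_r^+(x)+c_r^-(x)}(1-z/z_r)^{\gamma_r(x)}(1-z_r/z)^{\delta_r(x)}.
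$$
Choose $v_\pm=c_r^\pm$, and the same extensions, cut-offs and integers as for $a$. By locality, the number $H_r$ is the same for this symbol as for $a$. Here $\Sigma=0$. The exponential factor multiplies the rows of the matrix and is cancelled by $F_N$. Rotating $z_r$ to $1$ conjugates the matrix by a diagonal matrix. Hence $H_r=\G(\gamma_r,\delta_r)$, and so $\mathcal P_0=\mathcal E(\D)$.

We now identify the other coefficients. We have
$$
[\gamma_r+n_r,\delta_r-n_r]=[\gamma_r,\delta_r]+n_r(\delta_r(1)-\gamma_r(0))-n_r^2 .
$$
For $n\in\M$ we have $\sum_r(2b_rn_r+n_r^2)=0$, and therefore
\begin{equation}\label{e:FN}
F_N(\D^n)=F_N(\D)\,Y(N)^n .
\end{equation}
Proposition \ref{p:fred} applies to $\D^n$ as well, with the same $Y(N)$. It gives a Laurent polynomial $\mathcal P^{(n)}$ with constant term $\mathcal E(\D^n)$.

Fix $u\in\R^m$, and replace $\delta_r$ by $\delta_r+iu_r/\log N$ throughout Sections \ref{s3} and \ref{s4}. The real parts of the weights and the numbers $b_r,\kappa_r$ do not change. The functions $g_k^{(r)}$ and $w_k^{(r)}$ change by elements of $S_r^0(O_r)$ which are bounded on compact subsets of $O_r$ and have limit zero. So all the estimates remain valid, and all the limits at $r$ are unchanged. Thus $\mathcal P$ and $\mathcal P^{(n)}$ are unchanged, while $Y_r(N)$ becomes $e^{iu_r}Y_r(N)$.

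Comparing the two formulas \eqref{e:P} for the perturbed determinant, and using \eqref{e:FN} for the perturbed data, we find
$$
\mathcal P(Y)-Y^n\mathcal P^{(n)}(Y)\to0\qquad\hbox{at }Y=(e^{iu_r}Y_r(N))_{r\le m}.
$$
Pass to a subsequence along which $Y(N)$ converges. Since $u$ is arbitrary, $\mathcal P(Y)=Y^n\mathcal P^{(n)}(Y)$ on the whole torus. Hence $\mathcal P_n=\mathcal E(\D^n)$, and \eqref{e:main} follows from \eqref{e:P} and \eqref{e:FN}. If $\max|b_r-b_s|<1$, the identity before \eqref{e:M} shows that $\M=\{0\}$.
\end{proof}

\subsection{Lower bound estimates}

\begin{proof}[Proof of Theorem $\ref{t2}$]
Throughout, $m=1$, $z_1=1$ and $V=v_\pm=0$.

(i) The upper bound for $N^{-[\gamma,\delta]}|\det T_N(a)|$ obtained above uses only finitely many derivatives of $\gamma,\delta$ and a positive lower bound for $1+\re(\gamma+\delta)$. So every admissible pair has a $C^k$ neighbourhood, for some $k$, on which the normalized determinants are uniformly bounded for large $N$. They are holomorphic along complex lines. By Vitali's theorem so is $\G$, and Cauchy's estimate gives its continuity. The function $\lambda\mapsto\G(\lambda\gamma,\lambda\delta)$ is holomorphic in a connected neighbourhood of $[0,1]$ and equals $1$ at $\lambda=0$. So it has finitely many zeros in $[0,1]$.

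(ii) By Gauss's summation formula,
$$
a_n=\frac{(-1)^n\,\Gamma(1+\sigma)}{\Gamma(1+\gamma-n)\Gamma(1+\delta+n)}.
$$
For $n\ge1$ this equals
$$
-\frac{\Gamma(1+\sigma)\sin\pi\gamma}{\pi}\,\frac{\Gamma(n-\gamma)}{\Gamma(n+1+\delta)},
$$
and $a_{-n}$ is obtained by exchanging $\gamma$ and $\delta$. So $a_n<0$ for $n\ne0$, while $\sum_na_n=a(x,1)=0$. The sum of the $j$-th row of $T_N(a)$ is thus at least $\sum_{n>N}|a_n(x_j)|\ge cN^{-\sigma(x_j)}$. By strict diagonal dominance, $\det T_N(a)>0$ and $T_N(a)^{-1}$ has non-negative entries. Consequently,
\begin{equation}\label{e:max}
\sum_k\big(T_N(a)^{-1}\big)_{jk}\,N^{-\sigma(x_k)}\p1 .
\end{equation}

We compare $T_N(a)$ with a product of triangular matrices. Construct $\wt P$ and $\wt Q$ from $P$ and $Q$ as in \eqref{e:par}, starting from
$$
1-\psi_0+\mathcal T(\chi f_+)\psi_0\in\Psi^0(\sigma,\nu),\qquad1-\psi_1+\psi_1\mathcal T((1-\chi)f_+)\in\Psi^0(\mu,0).
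$$
They have unit diagonal and satisfy the same relations \eqref{e:tri} as $P$ and $Q$. Put $\wt A=\wt P\wt U\wt Q$. Since $\wt U_{jj}=\sum_{k<J}(E_1)_{jj}^k$, Proposition \ref{p:trace} gives
$$
|\det(\Pi\wt A\Pi)|=\prod_{j=0}^N|\wt U_{jj}|\ge c'N^{[\gamma,\delta]}.
$$
Modulo $\Psi^{-J}(\sigma,0)$ we have $\wt A\equiv\wt PPAQ\wt Q\equiv A$. By \eqref{e:K}, $|(\wt A-A)_{jk}|\p hN^{-\sigma(x_j)}$. By \eqref{e:max}, all entries of $X=T_N(a)^{-1}\Pi(\wt A-A)\Pi$ are then $O(h)$. Hadamard's inequality yields
$$
\frac{|\det(\Pi\wt A\Pi)|}{\det T_N(a)}=|\det(I+X)|\le(1+Ch)^{N+1}\p1 .
$$
Hence $\det T_N(a)\ge c''N^{[\gamma,\delta]}$, and $\G(\gamma,\delta)>0$. For the last assertion, take $\gamma=\delta=\alpha/2$ and note that $[\alpha/2,\alpha/2]=(\alpha(0)^2+\alpha(1)^2)/8$.
\end{proof}

\end{document}
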